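\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,times}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{hypothesis}[lemma]{Hypothesis}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\E}{{\bf E}}
\newcommand{\prob}{{\bf P}}
\newcommand{\A}{{\cal A}}
\newcommand{\HH}{{\cal H}}
\newcommand{\PP}{{\cal P}}
\newcommand{\Hul}[1]{{\mathrm H^{#1}_{\mathrm{ul}}}}
\newcommand{\Linf}{\mathrm L^\infty}
\newcommand{\htop}{h_{\mathrm{top}}}
\newcommand{\dup}{d_{\mathrm{up}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\renewcommand{\Re}{\mathrm{Re}\,}

\begin{document}
\title{\bf Entropy and Dimension for Stochastic Ginzburg--Landau Equations
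from a Single Energy Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We give a short proof of Rougemont's inequalities
$h_\mu\le\htop\le\gamma\dup<\infty$ between the densities of
measure-theoretic entropy, topological entropy and box-counting dimension
for the randomly forced complex Ginzburg--Landau equation on $\R^d$,
$d\le2$. The proof gives $\gamma=1$ and a bound on $\dup$ which depends on
$d$ alone. It combines the $\mathrm L^2$ energy inequality for the
difference of two orbits with a pigeonhole argument in time. The underlying
results on solutions and invariant measures are proved as well, with some
necessary corrections, from one pathwise local estimate.
\end{abstract}

\section{Introduction}

On an unbounded domain the attractor of a dissipative equation is usually
infinite dimensional, and its complexity has to be measured per unit
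volume. Collet and Eckmann \cite{CE1,CE2} did this for the complex
Ginzburg--Landau equation. Rougemont \cite{R} added a spatially homogeneous
random force. His paper has three theorems: bounds on solutions (A),
existence of a homogeneous invariant measure (B), and the inequalities
$h_\mu\le\htop\le\gamma\dup<\infty$ (C). Our main object is Theorem~C. Since
it rests on the other two, we prove all three. No result of \cite{R} is used.

The central step in a bound on $\dup$ is to cover the image of a small set
by $e^{CL^d}$ sets of half its size, $L^d$ being the volume observed. In
\cite{R}, following Collet and Eckmann, this is done with pointwise bounds
on the spreading of perturbations, a frequency splitting of the heat kernel,
and a sampling formula for entire functions. For deterministic equations
there are Sobolev space versions of this step \cite{Z,GM}. The most
economical one we know is the method of short trajectories \cite{MP}, carried
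over to $\R^d$ in \cite{GPS}. It starts from the energy inequality, but it
also needs the time derivative of the difference of two orbits, in order to
apply the Aubin--Lions lemma. Hence it needs an upper bound on the difference
of the nonlinear terms, even when these are monotone; in the recent paper
\cite{PPZ} on scalar equations, that bound comes from an extra
$\mathrm L^1$ estimate. With a random force, the Lipschitz constant of the
nonlinearity along orbits is random and in general unbounded in time.

Here we use only the \emph{sign} of the nonlinear term. By the energy
inequality, orbits which are separated at time $1$ were separated throughout
$[0,1]$. By the same inequality, averaged over the orbits, there is one time
at which half of them have small gradient relative to a reference orbit. At
that time Poincar\'e's inequality counts them. Nothing about regularity in
time is needed, and the count does not depend on the noise or on the
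coefficients. We have not met this argument in the literature. We work on a
cube without weights, since the flux through its boundary is negligible per
unit volume. An elementary count of lattice points then takes us from the
mean square norm to the supremum norm.

The remaining ideas are known. The iterated halving and the way of comparing
$\htop$ with $\dup$ come from \cite{CE1,CE2}, and the proof of
$h_\mu\le\htop$ is a form of Misiurewicz's \cite{Mi}. Monotonicity of the
nonlinearity is exploited in \cite{GV,OY}. Local bounds which ignore initial
and boundary data are obtained by the cutoff method of Brezis \cite{B}; see
\cite{Co} for the Ginzburg--Landau equation and \cite{MW} for stochastic
equations. The constructions of the attractor and of the invariant measure
are the usual ones \cite{CDF,Cr}. Invariant measures for a noise which
decays at infinity were constructed in \cite{EH}.

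Section~\ref{model} describes the model and Section~\ref{summary} states the
results. Sections~\ref{smooth}, \ref{invariant} and~\ref{entropy} prove
Theorems A, B and~C. Two lemmas are deferred to Sections~\ref{halfproof}
and~\ref{localproof}.

A caveat concerns Theorem~A. As printed in the arXiv version of \cite{R}, to
which we refer throughout, it is false for non-integer $q$ and for some of
the forces allowed there. We give counterexamples and prove a corrected
statement. Theorem~C is proved for all the exponents and forces concerned.

\section{Model and Definitions}\label{model}

The equation is
\begin{equation}\label{eq}
\mathrm du=\bigl(a\Delta u+u-f(u)\bigr)\dd t+\xi\dd w,\qquad
a=1+\ii\alpha,\qquad f(u)=(1+\ii\beta)|u|^{2q}u,
\end{equation}
for complex $u(x,t)=u_t(x)$, $x\in\R^d$, with real $\alpha,\beta$. As in
\cite{R}, we always assume:

\begin{hypothesis}
$d\le2$, $q>\frac12$ and $|\beta|\le\sqrt{2q+1}/q$.
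\end{hypothesis}

The real derivative of $f$ is
$Df(u)z=(1+\ii\beta)|u|^{2q}\bigl((q+1)z+q(u/|u|)^2\bar z\bigr)$, and the
hypothesis says that $q\sqrt{1+\beta^2}\le q+1$. Therefore
\begin{equation}\label{mono}
\Re\bigl(\bar z\,Df(u)z\bigr)\ge0,\qquad
\Re\bigl(\overline{(u-u')}\,(f(u)-f(u'))\bigr)\ge0 .
\end{equation}
We call an integer $m\ge0$ \emph{admissible} if $q$ is an integer or
$m<2q+2$. In both cases $f$ has continuous, polynomially bounded derivatives
up to order $m-1$. The values $m\le3$ are always admissible.

Let $Q_L=[-\frac L2,\frac L2]^d$ and $T_xu=u(x+\cdot)$. Fix $\delta>0$ and put
$\varphi(x)=\exp(-\sqrt{1+\delta^2|x|^2})$. The phase space is
$X=\mathrm L^2(\varphi\dd x)$. We also use the norms
\[
\|u\|_{m,y}^2=\sum_{k\le m}\int\varphi(x-y)|\nabla^ku|^2\dd x,\qquad
\|u\|_{\Hul m}=\sup_y\|u\|_{m,y},
\]
and $\Hul m$ is the space on which the second is finite.

\medskip\noindent{\bf The noise.}
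Here $w$ is a Brownian motion and $\xi$ is progressively measurable, with a
deterministic bound on each $\sup_t\|\xi_t\|_{C^k(\R^d)}$. The integral
$\Xi_t=\int_0^t\xi_s\dd w_s$ is continuous in $t$ with values in
$C^\infty(\R^d)$. With $t'=\max(t-1,0)$, set
\[
K_m(y,t)=1+\sup_{t'\le s\le t}\|\Xi_s-\Xi_{t'}\|_{C^m(y+Q_3)} .
\]
The Burkholder--Davis--Gundy inequality in $\mathrm H^{m+2}(y+Q_3)$ and
Sobolev's inequality give
\begin{equation}\label{noise}
\sup_{y,t}\E K_m(y,t)^p<\infty\qquad\text{for all }m,p.
\end{equation}
By Borel--Cantelli, almost surely $K_m(y,t)=O(1+|y|)$, locally uniformly in
$t$. We discard the exceptional set. Bounds in $\Hul m$ involve the stronger
property
\begin{equation}\tag{U}
\sup_t\E\sup_yK_m(y,t)^p<\infty\qquad\text{for all }m,p.
\end{equation}
It holds if $\xi$ does not depend on $t$. It also holds for a quasi-periodic
force $\xi_t(x)=g(\Lambda x+y_t)$, with $g$ smooth on a torus, $\Lambda$
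linear and $y_t$ any continuous adapted phase: apply the same two
inequalities on the torus.

The noise is \emph{homogeneous} if the law of $\Xi$ is invariant under the
$T_x$. It is \emph{homogeneous and stationary} if $\Xi$ is defined for all
real $t$ on a Polish probability space $(\Omega,\prob)$, with a measurable,
measure preserving action $\theta^tT_x$ of $\R\times\R^d$, such that
\[
\Xi_{\theta^sT_y\omega}(x,t)=\Xi_\omega(x+y,t+s)-\Xi_\omega(x+y,s).
\]
This is the setting of the entropy estimates in \cite{R}; one can take for
$\Omega$ a space of paths. In this case the discarded null set is chosen
invariant.

\medskip\noindent{\bf Notations.}
A \emph{solution} is a continuous function $u$ such that
$\partial_t(u-\Xi)=a\Delta u+u-f(u)$ in the sense of distributions. We write
$\Phi_\omega^tu_0=u_t$ and $(\PP_tF)(u)=\E F(\Phi^t_\omega u)$. The constants
$C,c$ are deterministic and may change from line to line.

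\section{Summary of Results}\label{summary}

\begin{thmA}
For $u_0\in C_{\mathrm b}^\infty$, Eq.~\eqref{eq} has a unique solution, and
it is adapted. For all $p\ge1$ and admissible $m$,
\[
\sup_{t,y}\E\|u_t\|_{m,y}^p<\infty,\qquad\text{and under {\rm(U)}}\qquad
\sup_t\E\|u_t\|^p_{\Hul m}<\infty .
\]
The maps $\Phi^t_\omega$ extend to Lipschitz maps of $X$.
\end{thmA}

In \cite{R} the second bound is asserted for every $m$ and without (U). We
show in Section~\ref{smooth} that for integer $q$ this assertion is
\emph{equivalent} to (U), that (U) can fail, and that for non-integer $q$
some restriction on $m$ is unavoidable.

For homogeneous and stationary noise, let
\[
S^{t,x}(\omega,u)=(\theta^tT_x\omega,\,T_x\Phi_\omega^tu),\qquad t\ge0,\ x\in\R^d.
\]
A \emph{space-time invariant measure} is a probability measure
$\nu=\prob(\mathrm d\omega)\mu_\omega(\mathrm du)$ on $\Omega\times X$
preserved by all $S^{t,x}$.

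\begin{thmB}
Let the noise be homogeneous.

{\rm(i)} If $\PP_t$ is a semigroup, it has a homogeneous invariant measure
$\mu$ which satisfies the moment bounds of Theorem~A. In particular, under
{\rm(U)}, $\mu$ is carried by $\Hul m$ for every admissible~$m$.

{\rm(ii)} If the noise is also stationary, there is a space-time invariant
measure. Its marginal $\mu=\E\mu_\omega$ is homogeneous and satisfies the
same bounds.
\end{thmB}

The semigroup property is taken for granted in \cite{R}. It is not automatic
when $\xi$ has a random phase which is shared by the past and the future.
Part (ii) does not require it.

Now let the noise be homogeneous and stationary. The random attractor is
\[
\A_\omega=\bigcap_{t\ge1}\overline{\Phi^t_{\theta^{-t}\omega}X}
\qquad\text{(closures in }X).
\]
Under (U) it coincides with the attractor of \cite{R}, see
Proposition~\ref{attr}. Fix $\tau>0$ and let $L$ run through the odd
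integers, so that $Q_L$ is the union of the $L^d$ \emph{cells} $j+Q_1$,
$j\in\Z^d\cap Q_L$. Let $N_{n,\tau,L,\eps}(\omega)$ be the least number of
sets covering $\A_\omega$ which have diameter at most $\eps$ for
\[
d_{\omega,n,\tau,L}(u,u')=\max_{0\le k<n}
\|\Phi^{k\tau}_\omega u-\Phi^{k\tau}_\omega u'\|_{\Linf(Q_L)},
\]
and let $M_{L,\eps}=N_{1,\tau,L,\eps}$. Define
\begin{align*}
h_\tau(\eps)&=\lim_{L\to\infty}\frac1{L^d}\lim_{n\to\infty}
\frac{\E\log N_{n,\tau,L,\eps}}{n\tau},&
\htop&=\lim_{\eps\to0}h_\tau(\eps),\\
\HH_\eps&=\lim_{L\to\infty}\frac{\E\log M_{L,\eps}}{L^d},&
\dup&=\limsup_{\eps\to0}\frac{\HH_\eps}{\log(1/\eps)} .
\end{align*}
Using open covers, as \cite{R} does, changes $\eps$ by at most a factor $2$,
and so changes neither $\htop$ nor $\dup$.

Let $\nu$ be a space-time invariant measure. For a countable Borel partition
$\Sigma$ of $\{(\omega,u):u\in\A_\omega\}$, with fibres $\Sigma_\omega$, put
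$H(\Sigma)=\E H_{\mu_\omega}(\Sigma_\omega)$, where $H_{\mu_\omega}$ is the
Shannon entropy. If $H(\Sigma)<\infty$, define
\[
\Sigma^{n,L}=\bigvee_{x\in\Z^d\cap Q_L}\ \bigvee_{k=0}^{n-1}(S^{k\tau,x})^{-1}\Sigma,
\qquad
h(\Sigma)=\lim_{L\to\infty}\frac1{L^d}\lim_{n\to\infty}\frac{H(\Sigma^{n,L})}{n\tau}.
\]
Finally $h_\mu=\lim_{\eps\to0}h(\Sigma_\eps)$, where the $\Sigma_\eps$ are any
such partitions whose fibres consist of sets of diameter at most $\eps$ in
$\Linf(Q_1)$. The formula in \cite{R} has $\mu$ in place of $\mu_\omega$, on
the premise that $\prob\times\mu$ is invariant and lives on the attractor.
That is the special case $\mu_\omega=\mu$ of our definition. In general it is
$\mu_\omega$ which lives on $\A_\omega$.

\begin{thmC}
Let the noise be homogeneous and stationary. All the limits above exist, and
for every space-time invariant measure
\[
h_\mu\le\htop\le\dup\le C_d<\infty,
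\]
where $C_d$ depends only on $d$.
\end{thmC}

Neither (U) nor integrality of $q$ is assumed here.

\section{Bounded Smooth Solutions}\label{smooth}

All our a priori bounds come from the following deterministic lemma, proved
in Section~\ref{localproof}.

\begin{lemma}\label{local}
Let $m\ge2$ be admissible, $0<T\le1$ and $K\ge1$. Let $v,Z$ be continuous on
$Q_3\times[-T,0]$, let $u=v+Z$, and suppose that, in the sense of
distributions,
\[
\partial_tv=a\Delta v+u-f(u)+h,\qquad
\sup_t\bigl(\|Z_t\|_{C^m(Q_3)}+\|h_t\|_{C^{m-1}(Q_3)}\bigr)\le K .
\]
Then $\|u(\cdot,0)\|_{C^m(Q_1)}\le CK^c$, where $C,c$ depend only on
$m,T,\alpha,\beta,q$.
\end{lemma}

\begin{proof}[Proof of Theorem A]
Let $u$ be a solution. Apply the lemma on $(y+Q_3)\times[t-\frac12,t]$ with
$Z=\Xi-\Xi_{t'}$ and $h=a\Delta Z$. If this interval contains negative times,
set there $u=u_0$, $Z=0$ and $h=f(u_0)-u_0-a\Delta u_0$. We obtain
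\begin{equation}\label{apriori}
\|u_t\|_{C^m(y+Q_1)}\le CK_{m+1}(y,t)^c ,
\end{equation}
where $C$ does not depend on $u_0$ if $t\ge1$. Together with \eqref{noise} or
(U), this gives the moment bounds.

For existence, first replace $\Xi$ by $\zeta(x/n)\Xi$, where $\zeta$ is a
smooth compactly supported function equal to $1$ near $0$. Duhamel's formula
for $u-\zeta(x/n)\Xi$ and the contraction principle give a local solution in
the bounded uniformly continuous functions. By \eqref{apriori} it does not
blow up. The bound \eqref{apriori} is uniform in $n$, and by the equation it
also controls $\partial_t(u-\zeta(x/n)\Xi)$ locally. So a subsequence
converges locally uniformly to a solution.

By \eqref{apriori}, every solution grows at most polynomially in $x$, as do
its first two derivatives. The difference $r$ of two solutions satisfies
\begin{equation}\label{diff}
\partial_tr=a\Delta r+r-\bigl(f(u)-f(u')\bigr).
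\end{equation}
Multiply by $\varphi\bar r$ and use \eqref{mono} and
$|\nabla\varphi|\le\delta\varphi$. This gives
\begin{equation}\label{lip}
\|r_t\|_X\le e^{(1+\delta^2|a|^2/4)t}\|r_0\|_X .
\end{equation}
Uniqueness follows. Hence the whole approximating sequence converges, and $u$
is adapted. Also $\Phi^t_\omega$ extends to $X$ by density.
\end{proof}

By Lemma~\ref{local} with small $T$, an orbit starting anywhere in $X$ is a
solution for $t>0$, and it satisfies \eqref{apriori} for $t\ge1$. In the
homogeneous and stationary case, the estimate \eqref{lip} also gives
$\Phi^{t+s}_\omega=\Phi^t_{\theta^s\omega}\Phi^s_\omega$ and
$T_x\Phi^t_\omega=\Phi^t_{T_x\omega}T_x$. The sublevel sets of
\[
V(u)=\sum_{j\in\Z^d}e^{-\delta|j|/2}\|u\|^2_{C^1(j+Q_1)}
\]
are relatively compact in $X$, by the Arzel\`a--Ascoli theorem. Thus
\eqref{apriori} shows that $\Phi^t_\omega X$ is relatively compact for
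$t\ge1$, and that
\begin{equation}\label{tight}
\sup_{t\ge1}\E\sup_{u\in X}V(\Phi^t_\omega u)<\infty .
\end{equation}

\begin{remark}
The two restrictions in Theorem~A cannot be dropped.

(a) Let $q$ be an integer and suppose $\sup_t\E\|u_t\|^p_{\Hul m}<\infty$ for
all $m,p$. By the equation, $\|\Xi_t-\Xi_{t'}\|_{C^m(\R^d)}$ has moments
bounded in $t$, and Doob's inequality gives (U). For an example without (U),
take $d=1$ and $\xi_t(x)=\sum_{n\ge1}\zeta(x-n)\cos2\pi nt$, with $\zeta$
smooth, supported in $Q_1$, and $\zeta(0)=1$. The variables $\Xi_1(n)$ are
independent centred Gaussians of variance $\frac12$, hence almost surely
unbounded.

(b) Take $d=1$, $\alpha=\beta=0$, $\xi=0$ and $u_0=\sin x$. The solution is
real and odd, with $\partial_xu_s(0)\ge\frac12$ for small $s$. If the bounds
held for all $m$, the equation would show that $\int_0^tf(u_s)\dd s$ is
smooth in $x$. For small $t$ this function is odd and comparable to
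$x^{2q+1}$ as $x\downarrow0$. So $q$ would be an integer.
\end{remark}

\section{Invariant Measures}\label{invariant}

\begin{proof}[Proof of Theorem B]
We use the Krylov--Bogolyubov averages
$\bar\mu_T=\frac1T\int_1^{T+1}\mathrm{Law}(\Phi^t_\omega0)\dd t$. They are
homogeneous, and they are tight on $X$ by \eqref{tight}. Any limit point
$\mu$ as $T\to\infty$ is homogeneous. It satisfies the moment bounds because
the norms involved are lower semicontinuous on $X$. By \eqref{lip}, $\PP_t$
preserves bounded continuous functions. If it is a semigroup, then
$|\int(\PP_tF-F)\dd\bar\mu_T|\le2t\|F\|_\infty/T$. This proves (i).

For (ii), let
$\nu_T=\frac1T\int_1^{T+1}\mathrm{Law}(\theta^t\omega,\Phi^t_\omega0)\dd t$.
Its marginals are $\prob$ and $\bar\mu_T$, so a subsequence converges weakly
to some $\nu$. Along it, $\int G\dd\nu_T\to\int G\dd\nu$ for every bounded $G$
which is continuous in $u$ and only measurable in $\omega$. Indeed, for
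compact $Y\subset X$ we may apply Lusin's theorem to
$\omega\mapsto G(\omega,\cdot)\in C(Y)$. It shows that $G$ agrees with a
continuous function, with the same bound, on a compact product set whose
complement is uniformly small for $\nu$ and all $\nu_T$. Now take
$G=F\circ S^{t,x}-F$ with $F$ bounded and continuous. Since
$|\int G\dd\nu_T|\le2t\|F\|_\infty/T$, the measure $\nu$ is invariant.
\end{proof}

\begin{remark}
The initial value $0$ may be replaced by an independent one with any
homogeneous law. Hence, for stationary noise, every homogeneous measure
invariant under $\PP_t$ is the marginal of a space-time invariant measure.
\end{remark}

\section{Entropy Estimates}\label{entropy}

From now on the noise is homogeneous and stationary.

\begin{proposition}\label{attr}
$\A_\omega$ is a nonempty random compact subset of $X$, with
$\Phi^t_\omega\A_\omega=\A_{\theta^t\omega}$ and
$T_x\A_\omega=\A_{T_x\omega}$. It carries $\mu_\omega$ for every space-time
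invariant measure. There is a random variable $R\ge1$, with all moments
finite, such that
\[
|u|,\ |\nabla u|\le R_j(\omega):=R(T_j\omega)\quad\text{on }j+Q_1,
\qquad\text{for all }u\in\A_\omega .
\]
Under {\rm(U)}, $\A_\omega$ is almost surely the attractor of \cite{R}, for
any admissible $m$.
\end{proposition}

\begin{proof}
The sets $Y^t_\omega=\overline{\Phi^t_{\theta^{-t}\omega}X}$, $t\ge1$, are
random compact sets. They decrease in $t$, carry $\mu_\omega$, and satisfy
$\Phi^s_\omega Y^t_\omega=Y^{t+s}_{\theta^s\omega}$ and
$T_xY^t_\omega=Y^t_{T_x\omega}$. Continuous maps commute with decreasing
intersections of compact sets, so the first claims follow. Since
$\A_\omega\subset\Phi^1_{\theta^{-1}\omega}X$, the bound \eqref{apriori}
provides $R$.

The attractor of \cite{R} is the closure of the union, over the balls $B$ of
$\Hul m$, of the sets
$\bigcap_T\overline{\bigcup_{t>T}\Phi^t_{\theta^{-t}\omega}B}$, with closures
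in $\Hul m$. It lies in each $Y^t_\omega$. Conversely, under (U), $\A_\omega$
is bounded in $\Hul m$. By Poincar\'e recurrence, almost surely some ball $B$
contains $\A_{\theta^{-n}\omega}$ for infinitely many $n$. For these $n$ we
have $\A_\omega\subset\Phi^n_{\theta^{-n}\omega}B$.
\end{proof}

In this section and the next, $\|\cdot\|$ is the \emph{mean square norm}
\[
\|r\|^2=L^{-d}\int_{Q_L}|r|^2\dd x ,
\]
and constants do not depend on $L$.

\begin{lemma}[Energy inequality]\label{energy}
There are random variables $b_{s,t}\ge0$, increasing with the interval
$[s,t]$, with $\E b_{s,t}\le C(t-s)/L$, such that the difference $r$ of any
two orbits starting in $\A_\omega$ satisfies, for $0\le s\le t$,
\begin{equation}\label{en}
\|r_t\|^2+2\int_s^t\|\nabla r_{t'}\|^2\dd t'
\le e^{2(t-s)}\bigl(\|r_s\|^2+b_{s,t}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{apriori} with $m=3$, Eq.~\eqref{diff} holds classically. Multiply
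it by $\bar r$, integrate over $Q_L$ and use \eqref{mono}:
\[
\frac{\mathrm d}{\mathrm dt}\|r\|^2+2\|\nabla r\|^2
\le2\|r\|^2+\frac{2|a|}{L^d}\int_{\partial Q_L}|r||\nabla r|
\le2\|r\|^2+b(\theta^t\omega).
\]
Here $b=CL^{-d}\sum R_j^2$, the sum being over the at most $2dL^{d-1}$ cells
which touch $\partial Q_L$. Put $b_{s,t}=\int_s^tb(\theta^{t'}\omega)\dd t'$
and integrate.
\end{proof}

We need one counting lemma. Given integers $m_j\ge1$, cut the cell $j+Q_1$
into $m_j^d$ equal cubes, and let $\Pi r$ be the function equal on each small
cube to the mean of $r$ there. Put
$\langle m\rangle=(L^{-d}\sum_jm_j^{2d})^{1/2}$.

\begin{lemma}\label{count}
For $\rho,\eta>0$, the ball $\{\|r\|\le\rho\}$ splits into at most
$\exp(4L^d\langle m\rangle\rho/\eta)$ Borel classes such that
$|\Pi(r-r')|\le3\eta$ whenever $r,r'$ are in the same class.
\end{lemma}

\begin{proof}
On each small cube $I$, round the real and imaginary parts of $\Pi r/\eta$
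towards zero, obtaining $k_I\in\Z^2$. Classify $r$ by the list $(k_I)$.
Within a class, $|\Pi(r-r')|\le2\sqrt2\,\eta$. By Jensen's inequality,
$\sum_I\eta^2|I||k_I|^2\le\rho^2L^d$. Since
$\sum_{k\in\Z}e^{-sk^2}\le1+2/(e^s-1)\le e^{2/s}$, for any $\lambda>0$ the
number of such lists is at most
\[
e^{\lambda\rho^2L^d}\prod_I\sum_{k\in\Z^2}e^{-\lambda\eta^2|I||k|^2}
\le\exp\Bigl(\lambda\rho^2L^d+\frac4{\lambda\eta^2}\sum_I\frac1{|I|}\Bigr).
\]
Now $\sum_I|I|^{-1}=L^d\langle m\rangle^2$. Take
$\lambda=2\langle m\rangle/(\rho\eta)$.
\end{proof}

\begin{lemma}\label{refine}
For $0<\eps\le1$ there is a random variable $W$, with
$(\E W^2)^{1/2}\le C\eps^{-d-1}$, such that every $U\subset\A_\omega$ of
$\|\cdot\|$-diameter at most $\rho$ splits into at most
$\exp(L^d\rho W(\omega))$ sets of diameter at most $\eps$ in $\Linf(Q_L)$.
\end{lemma}

\begin{proof}
Fix $u^*\in U$ and apply Lemma~\ref{count} to $U-u^*$, with $\eta=\eps/6$ and
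$m_j=\lceil6R_j/\eps\rceil$. If $g$ is the difference of two elements of a
class, then $|\Pi g|\le\eps/2$, and on the cell $j+Q_1$ we have
$|g-\Pi g|\le2R_j\sqrt d/m_j\le\eps/2$. Take $W=24\langle m\rangle/\eps$.
\end{proof}

The $\|\cdot\|$-diameter of $\A_\omega$ is at most
$D=2(L^{-d}\sum_jR_j^2)^{1/2}$, and $\E D^2\le C$. Hence
$\E\log M_{L,\eps}<\infty$.\footnote{The covering numbers are measurable. A
random compact set has a dense sequence of measurable selections, and
$d_{\omega,n,\tau,L}$ is continuous on $\A_\omega$. So $N_{n,\tau,L,\eps}$ is
the supremum of the covering numbers of the finite initial segments of such
a sequence.}
Intersecting covers, or joining partitions, and using invariance shows that
$\E\log N_{n,\tau,L,\eps}$ and $H(\Sigma^{n,L})$ are subadditive in $n$. As
functions of the spatial region they are monotone, subadditive and invariant
under $\Z^d$. So the limits in $n$ and $L$ exist by Fekete's lemma, and
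\begin{equation}\label{sub}
h_\tau(\eps)\le\HH_\eps/\tau,\qquad H(\Sigma^{n,L})\le nL^dH(\Sigma).
\end{equation}
The limit defining $\htop$ exists by monotonicity. We now prove the three
inequalities of Theorem~C.

\begin{proof}[Proof of $h_\mu\le\htop$]
Let $\Sigma=\{\Sigma_i\}$ with $H(\Sigma)<\infty$. Let $G$ be a finite union
of compact sets $G_i\subset\Sigma_i$, and let $\Gamma$ be the partition into
$G$ and the sets $\Sigma_i\setminus G$. By inner regularity we can let $G$
increase so that $\nu(G)\to1$. Then $H(\Gamma)\to0$ by dominated convergence,
because $s-s\log s$ is increasing on $[0,1]$.

Fix $G$. By compactness there are an integer $\ell$ and $\eps_0>0$ such that
$\|u-u'\|_{\Linf(Q_{2\ell+1})}>\eps_0$ whenever $(\omega,u)\in G_i$,
$(\omega,u')\in G_j$ and $i\ne j$. (The open conditions
$\|u-u'\|_{\mathrm L^2(Q_k)}>1/k$, $k\ge1$, increase and cover the compact
set of such triples.) Let $P$ be a Borel partition of $\A_\omega$ into sets
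of diameter at most $\eps_0$ for $d_{\omega,n,\tau,L+2\ell}$. Take two points
in the same atom of $P\vee\Gamma^{n,L}_\omega$. Under each $S^{k\tau,x}$ in
the join, their images lie either in the same $\Sigma_i\setminus G$, or both
in $G$ and then in the same $G_i$. Thus $P\vee\Gamma^{n,L}_\omega$ refines
$\Sigma^{n,L}_\omega$, and
\[
H_{\mu_\omega}(\Sigma^{n,L}_\omega)\le H_{\mu_\omega}(P)
+H_{\mu_\omega}(\Gamma^{n,L}_\omega).
\]
Choose $P$ first from a minimal cover, and then as the fibre of
$\Sigma_\eps^{n,L+2\ell}$ with $\eps\le\eps_0$. Taking expectations and using
\eqref{sub}, we find
\[
h(\Sigma)\le\htop+H(\Gamma)/\tau,\qquad
h(\Sigma)\le h(\Sigma_\eps)+H(\Gamma)/\tau .
\]
As $H(\Gamma)$ is arbitrarily small, $\lim_{\eps\to0}h(\Sigma_\eps)$ exists,
equals $\sup_\Sigma h(\Sigma)$, and is at most $\htop$.
\end{proof}

\begin{proof}[Proof of $\htop\le\dup$]
Let $\sigma>0$ be a second time step, let $\eps,\eta\in(0,1]$, and put
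$n'=\lfloor n\tau/\sigma\rfloor+1$. Let $U\subset\A_\omega$ have diameter at
most $\eta$ for $d_{\omega,n',\sigma,L}$. For $k<n$ and
$l=\lfloor k\tau/\sigma\rfloor$, Lemma~\ref{energy} shows that
$\Phi^{k\tau}_\omega U$ has $\|\cdot\|$-diameter at most
\[
\rho_k=e^\sigma\bigl(\eta^2+b_{l\sigma,(l+1)\sigma}\bigr)^{1/2}.
\]
Split each of these $n$ images by Lemma~\ref{refine} and intersect the
preimages of the pieces. This gives
\[
\log N_{n,\tau,L,\eps}\le\log N_{n',\sigma,L,\eta}
+L^d\sum_{k<n}\rho_kW(\theta^{k\tau}\omega).
\]
By Cauchy--Schwarz, each term of the sum has expectation at most
$C\eps^{-d-1}e^\sigma(\eta^2+C\sigma/L)^{1/2}$. Divide by $n\tau L^d$ and let
$n\to\infty$, then $L\to\infty$:
\begin{equation}\label{compare}
h_\tau(\eps)\le h_\sigma(\eta)+C\tau^{-1}\eps^{-d-1}e^\sigma\eta .
\end{equation}
Take $\eta=e^{-\sigma}/\sigma$ and let $\sigma\to\infty$. The last term tends
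to $0$. Since $h_\sigma(\eta)\le\HH_\eta/\sigma$ and
$\log(1/\eta)/\sigma\to1$, we get $h_\tau(\eps)\le\dup$ for every $\eps$.
\end{proof}

\begin{remark}
Letting $\eta\to0$ in \eqref{compare} with $\sigma$ fixed shows that $\htop$
does not depend on~$\tau$.
\end{remark}

The last inequality rests on the next lemma, proved in
Section~\ref{halfproof}.

\begin{lemma}\label{half}
Let $\kappa=1441\cdot80^d$. Suppose that $U\subset\A_\omega$ has
$\|\cdot\|$-diameter at most $\rho$ and that $b_{0,1}\le\rho^2/400$. Then
$\Phi^1_\omega U$ is the union of at most $e^{\kappa L^d}$ sets of
$\|\cdot\|$-diameter at most $\rho/2$.
\end{lemma}

\begin{proof}[Proof of $\dup\le C_d$]
Fix $n$ and put $\rho^2=4^{-n}D^2+400\,b_{0,n}$. The $\|\cdot\|$-diameter of
$\A_\omega$ is at most $2^n\rho$. We may apply Lemma~\ref{half} at the times
$k=0,\dots,n-1$, to sets of diameter at most $2^{n-k}\rho$. Thus
$\A_{\theta^n\omega}=\Phi^n_\omega\A_\omega$ is the union of at most
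$e^{n\kappa L^d}$ sets of $\|\cdot\|$-diameter at most $\rho$. By
Lemma~\ref{refine},
\[
L^{-d}\log M_{L,\eps}(\theta^n\omega)\le n\kappa+\rho\,W(\theta^n\omega).
\]
Since $\E\rho^2\le C(4^{-n}+n/L)$, taking expectations and letting
$L\to\infty$ gives
\[
\HH_\eps\le n\kappa+C2^{-n}\eps^{-d-1}.
\]
With $n=\lceil(d+1)\log_2(1/\eps)\rceil$ we obtain
$\dup\le(d+1)\kappa/\log2$. This completes the proof of Theorem~C.
\end{proof}

\section{Proof of Lemma~\ref{half}}\label{halfproof}

Let $u^1,\dots,u^N$ be orbits starting in $U$, with
$\|u^i_1-u^j_1\|>\rho/4$ for $i\ne j$. It suffices to show that
$N\le e^{\kappa L^d}$, because the closed balls of radius $\rho/4$ around a
maximal such family cover $\Phi^1_\omega U$.

First, the orbits are separated at \emph{every} time $t\in[0,1]$. Indeed,
\eqref{en} on $[t,1]$ gives
\begin{equation}\label{sep}
\|u^i_t-u^j_t\|^2>\frac{\rho^2}{16e^2}-\frac{\rho^2}{400}>
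\Bigl(\frac\rho{20}\Bigr)^2 .
\end{equation}
Second, put $r^i=u^i-u^1$. Since $e^2(1+\frac1{400})<8$, the inequality
\eqref{en} with $s=0$ gives
\[
\sup_{0\le t\le1}\|r^i_t\|\le3\rho,\qquad
\int_0^1\frac1N\sum_{i=1}^N\|\nabla r^i_t\|^2\dd t\le4\rho^2 .
\]
Choose $t$ at which the integrand is at most $4\rho^2$. At this time, at
least $N/2$ indices satisfy $\|\nabla r^i_t\|\le3\rho$.

Apply Lemma~\ref{count} to the ball of radius $3\rho$, with $m_j=80$ and
$\eta=\rho/120$. Suppose that two of these $r^i_t$ were in the same class,
and let $g$ be their difference. Poincar\'e's inequality on a cube of side
$s$ has constant $s/\pi$, so
\[
\|g\|\le\|\Pi g\|+\frac{\|\nabla g\|}{80\pi}
\le\frac\rho{40}+\frac{6\rho}{80\pi}<\frac\rho{20}.
\]
This contradicts \eqref{sep}. Hence $N/2\le\exp(1440\cdot80^dL^d)$, and the
lemma follows.\qed

\section{Proof of Lemma~\ref{local}}\label{localproof}

We write $A\lesssim1$ for $A\le CK^c$. We shrink the cylinder
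$Q_3\times[-T,0]$ finitely many times, keeping its top at $t=0$ and its base
larger than $Q_1$. At each stage we use a cutoff $\chi=\psi^6$. Here $\psi$ is
smooth, takes values in $[0,1]$, vanishes near the sides and bottom of the
current cylinder, and equals $1$ near the next one. Since $q>\frac12$,
\[
|\partial_t\chi|+|\nabla\chi|^2/\chi\le C\psi^4\le C\chi^{1/(q+1)} .
\]
The function $g=u-f(u)+h$ is bounded. By interior $\mathrm L^2$ regularity for
$\partial_tv-a\Delta v=g$, both $\partial_tv$ and $\nabla^2v$ are locally
square integrable. This justifies the two energy computations below.

\medskip\noindent{\bf Step 1.}
Multiply the equation by $\chi\bar v$:
\[
\frac12\frac{\mathrm d}{\mathrm dt}\int\chi|v|^2+\frac12\int\chi|\nabla v|^2
+\Re\int\chi f(u)\bar v\le C\int\chi^{1/(q+1)}\bigl(|u|^2+K^2\bigr).
\]
By Young's inequality,
$\Re f(u)\bar v\ge\frac12|u|^{2q+2}-CK^{2q+2}$, and the right side is at most
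$\frac14\int\chi|u|^{2q+2}+CK^2$. Hence, on the next cylinder,
\[
\sup_t\int|v|^2+\iint\bigl(|\nabla v|^2+|u|^{2q+2}\bigr)\lesssim1 .
\]

\medskip\noindent{\bf Step 2.}
With the next cutoff, multiply by $-\mathrm{div}(\chi\nabla\bar v)$:
\[
\frac12\frac{\mathrm d}{\mathrm dt}\int\chi|\nabla v|^2
+\frac12\int\chi|\nabla^2v|^2
\le C\int_{\mathrm{supp}\,\chi}\bigl(|\nabla v|^2+K^2\bigr)
-\Re\int\chi\nabla f(u)\cdot\nabla\bar v .
\]
By \eqref{mono}, $\Re\nabla f(u)\cdot\nabla\bar u\ge0$. Since $v=u-Z$, it
follows that
\[
-\Re\int\chi\nabla f(u)\cdot\nabla\bar v
\le-\Re\int f(u)\,\mathrm{div}(\chi\nabla\bar Z)
\le CK\int_{\mathrm{supp}\,\chi}|u|^{2q+1}.
\]
Step~1 now gives $\sup_t\|u_t\|_{\mathrm H^1}\lesssim1$ on the next cylinder.
As $d\le2$, the space $\mathrm H^1$ embeds in every $\mathrm L^p$ with
$p<\infty$. So $\sup_t(\|v_t\|_{\mathrm L^4}+\|g_t\|_{\mathrm L^4})\lesssim1$.

\medskip\noindent{\bf Step 3.}
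Any solution of $\partial_tv-a\Delta v=g$ satisfies
\begin{equation}\label{interior}
\sup_t\|v_t\|_{C^1}\le
C\sup_t\bigl(\|v_t\|_{\mathrm L^4}+\|g_t\|_{\mathrm L^4}\bigr),
\end{equation}
with the left side taken on the next cylinder. To see this, apply Duhamel's
formula to
\[
(\partial_t-a\Delta)(\chi v)=\chi g+(\partial_t\chi+a\Delta\chi)v
-2a\,\mathrm{div}(v\nabla\chi).
\]
The kernel $(4\pi at)^{-d/2}e^{-|x|^2/4at}$ and its gradient have
$\mathrm L^{4/3}$ norms at most $Ct^{-1/2-d/8}$ for $t\le1$, which is
integrable. This controls the contribution of $\chi g$. The other two terms
are supported at a positive distance from the next cylinder, where the kernel
is smooth, so they contribute at most $C\sup_t\|v_t\|_{\mathrm L^4}$.

By Step~2 and \eqref{interior}, $\sup_t\|u_t\|_{C^1}\lesssim1$. Suppose that
$\sup_t\|u_t\|_{C^k}\lesssim1$ for some $1\le k\le m-1$. Since $m$ is
admissible, the chain rule gives $\sup_t\|g_t\|_{C^k}\lesssim1$. Applying
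\eqref{interior} to the derivatives of $v$ of order $k$, we get
$\sup_t\|u_t\|_{C^{k+1}}\lesssim1$ on the next cylinder. The lemma follows by
induction.\qed

\end{document}
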